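\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[The Albanese degree of surfaces with $p_g=q=2$]{Theta divisors and the Albanese degree of surfaces of general type with $p_g=q=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit upper bound for the degree of the Albanese morphism of every minimal surface of general type with $p_g=q=2$ and maximal Albanese dimension.
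\end{abstract}
\maketitle

\section{Introduction}

All varieties in this paper are defined over $\mathbb C$.

Minimal surfaces of general type with $\chi(\cO_S)=1$ have been classified when $p_g=q\geq 3$, and when $p_g=q=2$ and the Albanese image is a curve (see the survey \cite{Pm2}). In the next case, $p_g=q=2$ and the Albanese morphism $a\colon S\to A$ is a generically finite cover of an abelian surface. Then $4\leq K_S^2\leq 9$.

The case $K_S^2=4$ was settled by Ciliberto, Mendes Lopes and Pardini \cite{CMLP1}. The cases $K_S^2=5,6$ were settled by Du, Jiang and Zhang \cite{DJZ}. In these three cases $\deg a\leq 4$. For $K_S^2=7,8$ there are several constructions (see \cite{Pm,PiP,PRR,R}), and for $K_S^2=9$ no example is known.

The decisive step in \cite{DJZ} is a bound for $\deg a$. The problem of bounding $\deg a$ for all surfaces with $p_g=q=2$ was raised by Penegini at the end of \cite{Pm2}, and it is singled out again in the introduction of \cite{DJZ}. Some bound exists because the moduli space is quasi-projective, but this gives no number. The numerical arguments of \cite{DJZ} are special to $K_S^2\leq 6$. For the parallel question on the genus of Albanese fibrations, Ling and L\"u found bounds in the hyperelliptic case and when $K_S^2\leq 4\chi(\cO_S)$ (see \cite{LL1,LL2}).

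We obtain a bound in all three remaining cases, with no further assumption on $S$, $A$ or $a$.

\begin{theo}\label{main}
Let $S$ be a minimal surface of general type with $p_g=q=2$ and $K_S^2\geq 7$, whose Albanese morphism $a$ is generically finite. Then
$$\deg a\leq \frac{2\,(K_S^2-1)!}{K_S^2}.$$
Thus $\deg a$ is at most $205$, $1260$, $8960$ for $K_S^2=7$, $8$, $9$ respectively.
\end{theo}

This falls short of a classification of these surfaces. We also do not expect the bounds to be sharp: the examples in \cite{Pm2} all satisfy $\deg a\leq K_S^2-2$.

The proof runs as follows. For a general $P\in\Pic^0(S)$, the space $H^0(K_S+P)$ is spanned by a single form $s_P$. Let $C$ be the curve $s_Q=0$ for a general $Q$. It has genus $g=K_S^2+1$, and every $(K_S+P)|_C$ is an effective line bundle of degree $g-1$. So the theta divisor of $C$ contains a translate of $\Pic^0(S)$. The degree of this abelian surface is at least $K_S^2\deg a$.

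In Section 3 we show that an abelian surface which is cut out transversally by translates of the theta divisor has degree at most $2(g-2)!$. The idea of bounding the degree of maximal abelian subvarieties of a given subvariety by B\'ezout's theorem goes back to Bogomolov (see \cite{BZ}). We refine it by an excess intersection computation, and we allow $C$ to be singular. The dimension of abelian varieties in Brill--Noether loci was studied in \cite{DF,CMLP2}.

Transversality means that the products $s_Ps_{Q-P}$ span $H^0(2K_S+Q)$ modulo $s_Q$. This has a local part and a global part. The local part, in Section 4, concerns the curves contracted by $a$. We show that they cause no obstruction once $\deg a\geq 78$, using cohomological rank functions and an inequality of Barja--Pardini--Stoppino type. The global part, in Section 5, is a generic vanishing theorem on $S\times_AS$. We conclude in Section 6.

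\section{Preliminaries}

\subsection{Generic vanishing theory}
Let $A$ be an abelian surface and $\hat A=\Pic^0(A)$. For a coherent sheaf $\cF$ on $A$, put $V^i(\cF)=\{P\in \hat A\mid H^i(\cF\otimes P)\neq 0\}$. The sheaf $\cF$ is GV if $V^i(\cF)$ has codimension at least $i$ for all $i$. It is M-regular if $V^1(\cF)$ is finite and $V^2(\cF)$ is empty, and it is IT$^0$ if both are empty.

By \cite[Proposition 2.13]{PaPo}, an M-regular sheaf is continuously globally generated. That is, for every dense open $U\subset\hat A$, the sheaves $H^0(\cF\otimes P)\otimes P^{-1}$ with $P\in U$ generate $\cF$. In particular, a non-zero M-regular sheaf has $\chi>0$.

\begin{lemm}\label{snc}
Let $T$ be a reduced simple normal crossing divisor in a smooth projective variety, $\mathcal L$ a globally generated line bundle on $T$, and $\gamma\colon T\to A$ a morphism. Then $\gamma_*(\omega_T\otimes\mathcal L)$ is GV.
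\end{lemm}
\begin{proof}
Apply the Ambro--Fujino vanishing theorem \cite[Theorem 5.6.2]{Fuj}, taking as boundary one half of a general member of $|\mathcal L^2|$. It gives $H^i(\gamma_*(\omega_T\otimes \mathcal L)\otimes H)=0$ for $i>0$ and $H$ ample. The same holds after base change by any isogeny, so Hacon's criterion \cite{H} applies.
\end{proof}

\subsection{Cohomological rank functions}
Fix a very ample line bundle $\Lambda$ on $A$, and let $n_A$ be the multiplication by $n$. Following \cite{BPS,JP}, put
$$h^i_{\cF}(j/n^2)=n^{-4}\,h^i(A,n_A^*\cF\otimes\Lambda^{j}\otimes P),\qquad P\in\hat A\text{ general}.$$
This extends to a continuous function on $\mathbb R$ \cite[Theorem A]{JP}. The alternating sum of the $h^i_\cF(t)$ is the Hilbert polynomial $\chi(\cF\otimes\Lambda^t)$. If $\cF$ is IT$^0$, then $h^1_\cF(t)=h^2_\cF(t)=0$ for $t<0$ close to $0$ \cite[Theorem 5.2]{JP}.

\subsection{Surfaces with $p_g=q=2$}
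Let $a\colon S\to A$ be as in Theorem \ref{main}. We write $K=K_S$, $\omega=\omega_S$ and $d=\deg a$, and we identify $\hat A$ with $\Pic^0(S)$. We have
$$K^2\leq 9,\qquad c_2(S)=12-K^2\leq 5,\qquad h^{1,1}(S)=14-K^2.$$

If $S$ is isogenous to a product of curves, then $d\leq 6$ by Penegini's classification (\cite[Theorem 1.1]{Pm} and \cite[Table 0]{Pm2}). \emph{From now on we assume that $S$ is not isogenous to a product.} By \cite[Theorem 3.1]{DJZ}, we then have
$$a_*\omega=\cO_A\oplus\cM,$$
where $\cM$ is M-regular and $\chi(\cM)=1$. Moreover, $\cM$ is a quotient of an IT$^0$ vector bundle, namely of the dual of the Fourier--Mukai transform of an ample line bundle on $\hat A$ (\cite{CH}, \cite[Section 4]{DJZ}). Hence
\begin{equation}\label{h2}
h^2_\cM(t)=0\quad\text{for $t<0$ close to $0$.}
\end{equation}
The summand $\cO_A$ is generated by the pull-back $\rho\in H^0(K)$ of a non-zero $2$-form on $A$. For general $P\in\hat A$, we denote by $s_P$ a generator of $H^0(K+P)=H^0(\cM\otimes P)$, and by $C_P$ its divisor.

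Let $a_n\colon S_n\to A$ be the base change of $a$ by $n_A$.

\begin{lemm}\label{primitive}
If $n>d$ is prime, there is no field strictly between $\mathbb C(A)$ and $\mathbb C(S_n)$.
\end{lemm}
\begin{proof}
Suppose that $\mathbb C(S')$ lies strictly between $\mathbb C(A)$ and $\mathbb C(S)$. The sheaf $\cM$ is isomorphic to the kernel of the trace $a_*\omega\to\omega_A$. So it is the direct sum of the kernels of the traces for $S/S'$ and $S'/A$. Both summands are non-zero and M-regular, which contradicts $\chi(\cM)=1$.

Thus the monodromy group of $a$ is primitive. Its order is prime to $n$, so it is also the monodromy group of $a_n$.
\end{proof}

\subsection{Exceptional divisors}
An \emph{exceptional divisor} is a non-zero effective divisor $D$ on $S$ whose components are contracted by $a$. Put $e(D)=h^0(\cO_D)$ and $p(D)=h^1(\cO_D)$. Then $D^2<0$ and
\begin{equation}\label{adj}
K\cdot D+D^2=2p(D)-2e(D).
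\end{equation}
We call a line bundle on $D$ \emph{generically generated} if it has a section which vanishes identically on no component. Multiplication by such a section is injective on any line bundle on $D$.

The next lemma is a form of the automatic adjunction of \cite{CFHR}.

\begin{lemm}\label{auto}
Let $U\subset A$ be an affine open set and $\cF$ a coherent sheaf on $a^{-1}(U)$ with $\alpha:=h^1(\cF\otimes\omega)>0$. Then there is an exceptional divisor $D\subset a^{-1}(U)$ such that $\Hom(\cF,\cO_D(D))$ has dimension $\alpha$ and its general element is surjective at the generic points of $D$.
\end{lemm}
\begin{proof}
By the theorem on formal functions and Serre duality on $D$, the space $\Hom(\cF,\cO_D(D))$ has dimension $\alpha$ when $D$ is large. Take $D$ minimal with this property. For a component $E$ of $D$, the kernel of $\cO_D(D)\to\cO_E(D)$ is $\cO_{D-E}(D-E)$. By minimality, a general homomorphism does not factor through this kernel.
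\end{proof}

\section{Abelian surfaces contained in a theta divisor}

In this section, $C$ is a connected reduced projective curve with planar singularities and arithmetic genus $g\geq3$. The group $G=\Pic^0(C)$ is smooth of dimension $g$, with cotangent space $H^0(\omega_C)$.

Let $N$ be a line bundle on $C$ with $\chi(N)=0$. Locally on $G$, the cohomology of $N\otimes\xi$ for $\xi\in G$ is computed by a square matrix. The determinants of these matrices define a section $\vartheta_N$ of a line bundle $\Theta_N$, the inverse of the determinant of cohomology. If $h^0(N\otimes\xi)=1$, the matrix can be taken of size one near $\xi$, and its derivative is given by cup product. So, up to a non-zero scalar,
\begin{equation}\label{petri}
d\vartheta_N(\xi)=ss'\in H^0(\omega_C),
\end{equation}
where $s$ and $s'$ generate $H^0(N\otimes\xi)$ and $H^0(\omega_C\otimes N^{-1}\otimes\xi^{-1})$.

\begin{theo}\label{bezout}
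Let $B\subset G$ be an abelian surface on which $\vartheta_N$ vanishes. Assume that the differentials $d\vartheta_N(P)$, $P\in B$, span the annihilator of $T_0B$. Then
$$(\Theta_N|_B)^2\leq 2\,(g-2)!.$$
\end{theo}
\begin{proof}
We first choose $g$ translates of $\vartheta_N$ which cut out $B$. Let $\Sigma\subset B^g$ be the closed set of tuples at which the $g$ differentials fail to span the annihilator of $T_0B$. For each $v\in\mathbb P(T_0G/T_0B)=\mathbb P^{g-3}$, the set of $P\in B$ with $d\vartheta_N(P)(v)=0$ has dimension at most $1$, by assumption. Hence $\dim\Sigma\leq (g-3)+g$. The diagonal translates of $\Sigma$ by $B$ therefore fill a set of dimension at most $2g-1$. Choose $(P_1,\dots,P_g)\in B^g$ outside this set.

Put $N_i=N\otimes P_i$, and consider the section
$$\sigma=(\vartheta_{N_1},\dots,\vartheta_{N_g})\quad\text{of}\quad\cV=\Theta_{N_1}\oplus\dots\oplus\Theta_{N_g}.$$
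It vanishes on $B$, and its differential has rank $g-2$ at every point of $B$. So $B$ is a smooth connected component of its zero scheme.

Let $\Omega\subset G$ be a compact tubular neighbourhood of $B$ containing no other zero of $\sigma$. Let $\varepsilon$ be the Euler number of $\cV$ on $\Omega$ relative to $\sigma|_{\partial\Omega}$. By the excess intersection formula (see \cite[Section 6.3]{Ful}), $\varepsilon$ is the second Chern number of $\cV|_B/N_{B/G}$. The normal bundle $N_{B/G}$ is trivial, and each $\Theta_{N_i}|_B$ is a translate of $\Theta_N|_B$. Hence
$$\varepsilon=\binom g2(\Theta_N|_B)^2.$$

It remains to show that $\varepsilon\leq g!$. Since $C$ is a reduced local complete intersection curve, it is the central fibre of a flat family $\{C_t\}$ over a disc with $C_t$ smooth for $t\neq0$. After shrinking the disc, the $N_i$ extend to the family. The groups $G_t=\Pic^0(C_t)$ form a smooth family, and $(\cV,\sigma)$ extends to it by the determinant construction. As $\Omega$ is compact, it extends to a differentiably trivial family $\Omega_t\subset G_t$ for small $t$. The section has no zero on $\partial\Omega_t$, so its relative Euler number on $\Omega_t$ is still $\varepsilon$.

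Fix a small $t\neq0$. The components of the section define $g$ translates of the theta divisor of the Jacobian $G_t$. Moving them by small general translations does not change the relative Euler number. After this move they meet transversally in $g!$ points, and $\varepsilon$ is the number of these points which lie in $\Omega_t$.
\end{proof}

\section{Curves contracted by the Albanese morphism}

This section is devoted to the following statement, which is obvious when $a$ is finite.

\begin{theo}\label{local}
If $d\geq 78$, the multiplication map $a_*\omega\otimes a_*\omega\to a_*(\omega^2)$ is surjective.
\end{theo}

\subsection{An inequality of Barja--Pardini--Stoppino type}

\begin{lemm}\label{77}
If the double dual of $a_*\omega$ contains an ample line bundle $H$, then $d\leq 77$.
\end{lemm}
\begin{proof}
Let $E_1,\dots,E_\nu$ be the curves contracted by $a$. Their classes are independent and orthogonal to $a^*H^{1,1}(A)$, so $\nu\leq 10-K^2$. Let $Z$ be the $\mathbb Q$-linear combination of the $E_i$ with $(K+Z)\cdot E_i=0$ for all $i$. As $K$ is nef, $Z$ is effective and $K+Z$ is nef.

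By assumption, $K-a^*H$ is effective up to a combination of the $E_i$. Both $K+Z$ and $a^*H$ are nef and orthogonal to the $E_i$. Therefore
$$K^2+K\cdot Z=(K+Z)^2\geq (K+Z)\cdot a^*H\geq (a^*H)^2\geq 2d.$$

We now bound $K\cdot Z$, assuming $\nu>0$. Let $y_i\geq1$ be the order along $E_i$ of the maximal ideal of the point $a(E_i)$, and put $Y=\sum y_iE_i$. Then $Y\cdot E_i\leq0$ for all $i$, with strict inequality for some $E_i$ in each connected component of $Y$. The form $\rho$ vanishes to order at least $2y_i-1\geq y_i$ along $E_i$, so $K\cdot Y\leq K^2$.

Write $Z=\sum u_iy_iE_i$ and $u=\max u_i$. We have
$$-Z^2=\sum_i u_i^2\,y_i(-Y\cdot E_i)+\sum_{i<j}(u_i-u_j)^2\,y_iy_j\,E_i\cdot E_j.$$
Take a shortest chain of curves from an $E_i$ with $u_i=u$ to an $E_j$ with $Y\cdot E_j<0$. The Cauchy--Schwarz inequality along this chain gives $-Z^2\geq u^2/\nu$. On the other hand, $-Z^2=K\cdot Z\leq uK^2$. Hence $u\leq\nu K^2$ and $K\cdot Z\leq \nu(K^2)^2$. We conclude that
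$$2d\leq K^2+(10-K^2)(K^2)^2\leq 154.\qedhere$$
\end{proof}

The next proof uses Pardini's covering trick \cite{Pa} and follows the method of \cite[Section 5]{BPS}. The strict inequality comes from comparing the coefficients of $t^2$, as in the case $K^2=5$ of \cite{DJZ}.

\begin{prop}\label{severi}
Assume that $d\geq78$. Let $D$ be an exceptional divisor, and let $\ell$ be the length of $a_*(\omega^2(2D))/a_*(\omega^2)$. Then
$$\ell>6p(D)+5-K^2.$$
\end{prop}
\begin{proof}
Put $\cE=a_*(\omega(D))$ and $\cE'=a_*(\omega^2(2D))$. Let $n>d$ be a prime and let $P\in\hat A$ be general. For $j\geq0$ put
$$V_j=H^0(n_A^*\cE\otimes\Lambda^{-j}\otimes P),\qquad V'_j=H^0(n_A^*\cE'\otimes\Lambda^{-j}\otimes P^2).$$
We view these as spaces of sections of line bundles on $S_n$.

\emph{Step 1. If $V_{j+1}\neq0$, then $V_j$ defines a birational map of $S_n$.}

Take $0\neq v\in V_{j+1}$. Since $V_j\supset v\cdot H^0(\Lambda)$, the field generated by the ratios of elements of $V_j$ contains $\mathbb C(A)$. By Lemma \ref{primitive}, we only have to exclude that it equals $\mathbb C(A)$. In that case $V_j$ spans a line in the generic fibre of $n_A^*\cE$, namely the line spanned by $v$.

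The translate of $v$ by a point of $A[n]$ is a section of $n_A^*\cE\otimes\Lambda^{-j-1}\otimes P'$ for some $P'\in\hat A$. Its product with a non-zero section of $\Lambda\otimes P\otimes P'^{-1}$ lies in $V_j$. So the line is $A[n]$-invariant, and it descends to a line in the generic fibre of $\cE$.

Let $H$ be the corresponding saturated subsheaf of $\cE^{**}=(a_*\omega)^{**}$. It is a line bundle, and $v$ is a section of $n_A^*H\otimes\Lambda^{-j-1}\otimes P$. Thus $H$ is ample, which contradicts Lemma \ref{77}.

\emph{Step 2. We have $h^0_{\cE'}(2t)\geq6h^0_\cE(t)$ for $t\leq0$.}

Let $\Gamma\subset S_n$ be the pull-back of a general member of $|\Lambda|$. It is smooth and irreducible, it misses the contracted curves, and $K_{S_n}\cdot\Gamma=n^2K\cdot a^*\Lambda$. Let $W_j$ be the restriction of $V_j$ to $\Gamma$. Its dimension is $w_j=\dim V_j-\dim V_{j+1}$. Looking at degrees on $\Gamma$, we see that $w_j=O(n^2)$ uniformly in $j$, and that only $O(n^2)$ of the $V_j$ are non-zero.

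Suppose that $V_{j+1}\neq0$. By Step 1, $W_j$ maps $\Gamma$ birationally onto a non-degenerate curve in $\mathbb P^{w_j-1}$. Its degree $\delta$ is at most $K_{S_n}\cdot\Gamma\leq 2g(\Gamma)-2$. So $\delta\geq 2w_j-2$ by Clifford's theorem and Riemann--Roch. Castelnuovo's lemma \cite[Chapter III, \S2]{ACGH} then gives
$$\dim (W_j\cdot W_j)\geq w_j+\min(\delta,2w_j-3)=3w_j-3.$$
For $j\geq 1$, the restrictions of $V'_{2j}$ and of $V'_{2j-1}$ to $\Gamma$ each contain a copy of $W_j\cdot W_j$. Summing over $j>i$, we get
$$\dim V'_{2i}\geq 6\dim V_i-O(n^2).$$
Divide by $n^4$ and let $n\to\infty$ with $i/n^2\to-t$. The claim follows by continuity.

\emph{Step 3.} Let $t<0$ be close to $0$. The sheaf $a_*(\omega^2)$ is IT$^0$ by Kawamata--Viehweg vanishing. So Riemann--Roch gives
$$h^0_{\cE'}(2t)\leq \ell+1+K^2+3t\,K\cdot a^*\Lambda+2d\,t^2\Lambda^2.$$
Since $R^1a_*\omega=0$, the sheaf $\cE/a_*\omega$ has length $h^0(\omega_D)=p(D)$. By \eqref{h2}, we have $h^2_\cE(t)=h^2_{\cO_A}(t)=\frac12t^2\Lambda^2$. Hence
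$$h^0_\cE(t)\geq p(D)+1+\tfrac12t\,K\cdot a^*\Lambda+\tfrac12(d-1)t^2\Lambda^2.$$
Step 2 now yields $\ell\geq 6p(D)+5-K^2+(d-3)t^2\Lambda^2$.
\end{proof}

\begin{coro}\label{negative}
Assume that $d\geq78$, and let $D$ be an exceptional divisor.
\begin{itemize}
\item[(i)] If $\omega_D$ is generically generated, then $-D^2>4e(D)-2$.
\item[(ii)] In all cases, $-D^2\geq 2e(D)\geq2$.
\end{itemize}
\end{coro}
\begin{proof}
Write $e=e(D)$ and $p=p(D)$.

(i) We first show that $H^0(D,\omega^{-1}|_D)=0$. Suppose there is a non-zero section. Write $D=D_1+D_2$, where $D_1\geq0$ is a maximal subdivisor on which it vanishes. Then $\cO_{D_2}(-K-D_1)$ is generically generated, so $(K+D_1)\cdot D_2\leq0$. By assumption, $(K+D)\cdot D_2\geq0$. Hence $D_2^2\geq0$, which is impossible.

Put $\epsilon=h^0(\omega_D^{-1})$. Since $\omega_D$ is generically generated, $\epsilon\leq e$. By Riemann--Roch, duality and \eqref{adj},
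$$\ell\leq h^0(\omega_D\otimes\omega)+h^0(\omega_D^2)=\bigl(3(p-e)-D^2\bigr)+\bigl(3(p-e)+\epsilon\bigr).$$
Proposition \ref{severi} gives
$$-D^2>(4e-2)+(2e-\epsilon)-(K^2-7).$$
This proves (i), unless $K^2=9$ and $e=\epsilon=1$. In that case $\omega_D\simeq\cO_D$ and $p=1$, so the components of $D$ have arithmetic genus at most $1$. But $S$ is then a ball quotient by the theorem of Yau and Miyaoka, and it contains no such curve.

(ii) By \eqref{adj}, we must show that $K\cdot D\geq 2p$. This is clear if $p=0$. Otherwise, let $D'\leq D$ be minimal with $p(D')=p$. For a component $E$ of $D'$, the kernel of $\omega_{D'}\to\omega_{D'}|_E$ is $\omega_{D'-E}$. So $\omega_{D'}$ is generically generated by minimality. By (i), $-D'^2\geq2e(D')$. Hence $K\cdot D\geq K\cdot D'\geq 2p$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
We work on $S_U=a^{-1}(U)$ for an affine open set $U\subset A$. Recall that $H^1(S_U,\omega)=0$.

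First, $\omega$ is globally generated on $S_U$. Indeed, if $x$ is a base point, then $H^1(\mathfrak m_x\otimes\omega)\neq0$. Lemma \ref{auto} gives an injection $\mathfrak m_x\cO_D\to\cO_D(D)$ with cokernel of finite length. Comparing Euler characteristics, we get $D^2\geq-1$. This contradicts Corollary \ref{negative}(ii).

Generators of the $\cO(U)$-module $H^0(S_U,\omega)$ thus give an exact sequence of vector bundles
$$0\to\cR\to\cO^{\oplus m}\to\omega\to0$$
which is exact on global sections. It suffices to prove that $H^1(\cR\otimes\omega)=0$. Suppose not. We use a rank two bundle, in the spirit of \cite{GL}.

By Lemma \ref{auto}, there are an exceptional divisor $D$ and a map $\cR\to\cO_D(D)$ which is surjective at the generic points of $D$. Write $e=e(D)$ and $p=p(D)$. Restrict the sequence to $D$ and push it out along this map. We obtain
$$0\to\cO_D(D)\to\cG\to\omega|_D\to0,\qquad\det\cG=\omega_D.$$
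The induced map $\cO_D^{\oplus m}\to\cG$ has rank $2$ outside a finite set, and rank at least $1$ everywhere. So $\omega_D$ is generically generated, and a general section of $\cG$ vanishes nowhere. Such a section makes $\cG$ an extension of $\omega_D$ by $\cO_D$. Hence $h^0(\cG)\leq e+p$.

Put $\alpha=h^1(S_U,\omega(-D))$. The image of $H^0(S_U,\omega)$ in $H^0(\omega|_D)$ has dimension
$$\chi(\omega|_D)-\alpha=p-e-D^2-\alpha,$$
and it lifts to $H^0(\cG)$. Therefore
\begin{equation}\label{alpha}
-D^2\leq 2e+\alpha.
\end{equation}

We claim that $\alpha\leq-\frac12D^2-1$. If $\alpha=0$, this is Corollary \ref{negative}(ii). If $\alpha>0$, apply Lemma \ref{auto} to $\cO(-D)$. We get an exceptional divisor $Z$ such that $\cO_Z(Z+D)$ is generically generated and has $h^0=\alpha$. Then Corollary \ref{negative}(ii), applied to $Z$ and to $Z+D$, gives
$$\alpha\leq e(Z)+Z\cdot(Z+D)\leq\tfrac12Z^2+Z\cdot D=\tfrac12(Z+D)^2-\tfrac12D^2\leq-1-\tfrac12D^2.$$

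The claim and \eqref{alpha} give $-D^2\leq4e-2$, which contradicts Corollary \ref{negative}(i). \qed

\section{Products of paracanonical forms}

\subsection{The ramification of $a$}

\begin{lemm}\label{ramification}
Let $B\subset A$ be an irreducible curve. Over a general point of $B$, either all ramification indices of $a$ are at most $2$, or one of them is $3$ and the others are $1$.
\end{lemm}
\begin{proof}
Assume first that $B$ is not a translate of an elliptic curve. As $a$ is semismall, $Ra_*\mathbb C[2]$ is a perverse sheaf with Euler characteristic $c_2(S)\leq5$. Its characteristic cycle is effective. It contains the conormal variety of $B$ with multiplicity $\sum(m_i-1)$, where the $m_i$ are the indices in question.

By \cite{FK}, the Euler characteristic is the sum of the Gauss degrees of the components of the characteristic cycle, counted with multiplicities, and these degrees are non-negative. The Gauss map $B\dashrightarrow\mathbb P^1$ is not constant and $B$ is not rational, so its degree is at least $2$. Hence $\sum(m_i-1)\leq2$, as required.

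Now let $B$ be a fibre of a quotient $A\to E$ onto an elliptic curve. Since $a$ is the Albanese morphism and is surjective, $S\to E$ has connected fibres. Suppose that the fibre $\Phi=a^*B$ has a non-contracted component of multiplicity at least $3$. Put $\Phi'=\Phi-\Phi_{\rm red}$, so that $K\cdot\Phi'\geq2$. Let $\mu$ be the sum of the Milnor numbers of $\Phi_{\rm red}$. The contribution of $\Phi$ to $c_2(S)$ is
$$K\cdot\Phi'-\Phi'^2+\mu\leq5.$$

If $\Phi'^2<0$, then $\Phi$ is reducible and the even number $K\cdot\Phi'-\Phi'^2$ is at least $4$. So $\mu=1$, and $\Phi$ has two components meeting transversally at one point. Each of the two multiplicities then divides the other. This gives $\Phi'^2=0$, a contradiction.

Hence $\Phi'^2=0$, and $\Phi=m\Phi_{\rm red}$ with $m\geq3$ by Zariski's lemma. As $K\cdot\Phi_{\rm red}$ is even and positive, we get $m=3$ and $K\cdot\Phi_{\rm red}=2$. So the general fibre has genus $4$.

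A $3$-cycle is a commutator in $\mathfrak S_3$. So there is a triple cover $E'\to E$ which is totally ramified over the image of $\Phi$ and \'etale elsewhere, and $E'$ has genus $2$. The normalization $S'$ of $S\times_EE'$ is \'etale over $S$. Thus $\chi(\cO_{S'})=3=(4-1)(2-1)$, and $S'\to E'$ is locally trivial by \cite[Theorem III.18.2]{BHPV}. Then $S$ is isogenous to a product, which we have excluded.
\end{proof}

\subsection{Generic vanishing on the fibre product}

\begin{prop}\label{kernel}
Assume that $a_*\omega\otimes a_*\omega\to a_*(\omega^2)$ is surjective. Then, for general $Q\in\hat A$, so is the map
$$H^0(A,a_*\omega\otimes a_*\omega\otimes Q)\to H^0(S,2K+Q).$$
\end{prop}
\begin{proof}
Let $S\to\overline S\to A$ be the Stein factorization of $a$, and put $X=\overline S\times\overline S$. Let $F=\overline S\times_A\overline S$ be the fibre over $0$ of the difference map $X\to A$, and let $\cI$ be its ideal. The scheme $F$ contains the diagonal $\Delta$. It is finite, flat and generically \'etale over $A$, and we regard sheaves on $F$ as sheaves on $A$.

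Take a log resolution $\pi\colon X'\to X$ of $\cI$ which factors through $S\times S$ and is the blow-up of $\cI$ over the generic points of $F$. Write $\cI\cO_{X'}=\cO_{X'}(-E)$. By the K\"unneth formula, $(\pi_*\omega_{X'})|_F=a_*\omega\otimes a_*\omega$. This sheaf is locally free on $A$ outside a finite set. Let $\cN$ be its quotient by torsion.

Multiplication factors through $\cN$. The kernel $\cK$ of $\cN\to a_*(\omega^2)$ consists of the sections vanishing at the generic point of $\Delta$. As the torsion has finite length, it suffices to prove that $H^1(\cK\otimes Q)=0$.

Let $E_\Delta$ be the component of $E$ dominating $\Delta$, and put $T=E_{\rm red}-E_\Delta$. Since $-E$ is $\pi$-nef, we have $R^1\pi_*\omega_{X'}(-2E)=0$. So there is an exact sequence
$$0\to\pi_*\omega_{X'}(-2E)\to\pi_*\omega_{X'}(T-2E)\to\pi_*\omega_T(-2E)\to0.$$
Sections of the first sheaf vanish at all generic points of $F$. Sections of the second vanish at the generic point of $\Delta$. We thus obtain a map
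$$\psi\colon \pi_*\omega_T(-2E)\to\cK,$$
which is an isomorphism at the generic points of $F$. Local coordinates at $0\in A$ generate $\cO_T(-E)$, so the source of $\psi$ is GV by Lemma \ref{snc}. Since the support of $\ker\psi$ has dimension at most $1$, we get $H^1(\operatorname{im}\psi\otimes Q)=0$ for general $Q$. It remains to show that $\psi$ is surjective outside a finite set.

Remove from $F$ the finitely many points lying over singular points of the branch curve. Near the remaining points $X$ is smooth, and
$$\pi_*\omega_{X'}(T-2E)=\bigl(\cJ(\cI^{2-2\eta})\cap\cI_\Delta\bigr)\otimes\omega_X,\qquad 0<\eta\ll1.$$
Here $\cJ$ denotes the multiplier ideal (see \cite[Chapter 9]{La}). So we have to check that $\cI_\Delta\subset\cJ(\cI^{2-2\eta})$.

In analytic coordinates, the two factors of $X$ map to $A$ by $(w,u)\mapsto(w,u^m)$ and $(w',v)\mapsto(w',v^{m'})$. Thus $\cI=(z,f)$, with $z=w-w'$ and $f=u^m-v^{m'}$. Since $zf\in\cI^2$, we have
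$$\cJ(\cI^{2-2\eta})\supset\cJ\bigl((zf)^{1-\eta}\bigr).$$
If $m=1$, or $m'=1$, or $m=m'=2$, then $zf=0$ is a normal crossing divisor and the right-hand side is $\cO_X$.

By Lemma \ref{ramification}, the only other case is $m=m'=3$ at a point of $\Delta$. There the right-hand side is $(u,v)$. We also have $z\in\cJ(\cI^{2-2\eta})$, because $z\in\cI$ and $\cJ(z^{2-2\eta})=(z)$. Hence the multiplier ideal contains $\cI_\Delta=(z,u-v)$.
\end{proof}

\begin{theo}\label{span}
Assume that $a_*\omega\otimes a_*\omega\to a_*(\omega^2)$ is surjective. Let $Q\in\hat A$ be a general torsion point. Then $H^0(S,2K+Q)$ is spanned by $\rho s_Q$ and the products $s_Ps_{Q-P}$, where $P$ runs over any sufficiently small dense open subset of $\hat A$.
\end{theo}
\begin{proof}
We have
$$a_*\omega\otimes a_*\omega=\cO_A\oplus\cM^{\oplus2}\oplus(\cM\otimes\cM).$$
After twisting by $Q$, the first summand has no sections, and those of the second map to multiples of $\rho s_Q$. By Proposition \ref{kernel}, it suffices to show that the $s_P\otimes s_{Q-P}$ span $H^0(\cM\otimes\cM\otimes Q)$. We use Pontryagin products, as in \cite{PaPo}.

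Let $\delta\colon A\times A\to A$ be the difference map. Consider the higher direct images of $\omega\boxtimes(\omega\otimes Q)$ under $\delta\circ(a\times a)$. They are torsion-free by Koll\'ar's theorem \cite{Ko}. They vanish generically, by the generic vanishing theorem applied to a general fibre, which is smooth and generically finite over $A$. So they are zero. Passing to a direct summand, we see that
$$\mathcal C=R\delta_*\bigl(\cM\boxtimes(\cM\otimes Q)\bigr)$$
is a sheaf. By the K\"unneth formula,
$$H^\bullet(\mathcal C\otimes P)=H^\bullet(\cM\otimes P)\otimes H^\bullet(\cM\otimes Q\otimes P^{-1}).$$
As $Q\notin V^1(\cM)+V^1(\cM)$, the sheaf $\mathcal C$ is M-regular. By continuous global generation, the $s_P\otimes s_{Q-P}$ span its fibre at $0$.

By base change, this fibre is $\mathbb H^0(\cM\otimes^{\mathbf L}\cM\otimes Q)$. It surjects onto $H^0(\cM\otimes\cM\otimes Q)$, because the higher Tor sheaves have finite length.
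\end{proof}

\section{The degree of the Albanese morphism}

All the bounds in Theorem \ref{main} exceed $77$, so we may assume that $d\geq78$. By Theorem \ref{local}, the conclusion of Theorem \ref{span} then holds.

\begin{lemm}\label{reduced}
For general $P$, the curve $C_P$ is reduced.
\end{lemm}
\begin{proof}
By Theorem \ref{span}, a curve contained in all the $C_P$ would be a fixed component of $|2K+Q|$. This system is base point free by Reider's theorem. So every component of a general $C_P$ moves with $P$.

Suppose that the general $C_P$ is not reduced. Over an irreducible variety dominating $\hat A$, we can write these curves as $2\Gamma_t+\Gamma_t'$, where $\Gamma_t$ is irreducible and moves with $t$. The divisors $\Gamma_s+\Gamma_t+\Gamma'_t$ are algebraically equivalent to $K$, and their classes dominate $K+\hat A$. So for general $(s,t)$ such a divisor is again a general $C_P$. But it has more irreducible components than $2\Gamma_t+\Gamma_t'$, a contradiction.
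\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q$ be a general torsion point and $C=C_Q$. Then $C$ is reduced and connected, of arithmetic genus $g=K^2+1$, and $\omega_C=(2K+Q)|_C$. As $C$ is nef and big, $H^1(S,P-C)=0$ for all $P\in\hat A$. So restriction embeds $\hat A$ into $\Pic^0(C)$. The exact sequence
$$H^0(S,2K+Q)\to H^0(\omega_C)\to H^1(S,\omega)=H^1(\cO_S)^\vee$$
shows that the annihilator of $T_0\hat A$ is the image of $H^0(S,2K+Q)$.

Put $N=\omega|_C$, so that $\chi(N)=0$. For general $P$ we have $H^0(S,P-Q)=H^1(S,P-Q)=0$. Hence $H^0(N\otimes P)$ is one-dimensional, generated by $s_P|_C$. Likewise $H^0(\omega_C\otimes N^{-1}\otimes P^{-1})$ is generated by $s_{Q-P}|_C$. Thus $\vartheta_N$ vanishes on $\hat A$, and by \eqref{petri} its differential at a general $P$ is $s_Ps_{Q-P}|_C$.

The form $\rho s_Q$ vanishes on $C$. So by Theorem \ref{span} these differentials span the annihilator of $T_0\hat A$. Theorem \ref{bezout} gives
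$$(\Theta_N|_{\hat A})^2\leq2\,(K^2-1)!.$$

The bundle $\Theta_N|_{\hat A}$ is the inverse of the determinant of the Fourier--Mukai transform of $Ra_*N$. This complex has Chern character $(0,\beta,0)$, where $\beta$ is the class of the push-forward of the divisor $K$. The Fourier--Mukai transform preserves the Mukai pairing, so $(\Theta_N|_{\hat A})^2=\beta^2$.

Finally, $a^*\beta$ is nef and non-zero, so $\beta^2=K\cdot a^*\beta>0$. The Hodge index theorem gives
$$(\beta^2)^2=(K\cdot a^*\beta)^2\geq K^2\cdot d\beta^2.$$
Therefore $dK^2\leq\beta^2\leq2\,(K^2-1)!$.
\end{proof}

\begin{rema}
The assumption $d\geq78$ was used only through Theorem \ref{local}. So $\beta^2\leq2\,(K^2-1)!$ also holds, whatever the degree, when $a$ is finite and $S$ is not isogenous to a product. For the polarization $L$ on $\hat A$ considered in \cite{CH,DJZ}, one has $\beta^2=8h^0(L)$. The inequality then reads $h^0(L)\leq\frac14(K^2-1)!$.
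\end{rema}

\end{document}
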